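\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\bf {\Large Decay laws and photonic gaps in a Vicsek waveguide network}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sengupta and Chakrabarti found a countable family of modes whose transmission through a Vicsek waveguide network of size $N$ falls as $N^{-2}$. We determine all the monotone subexponential laws that the transmission can follow, for arbitrary lengths of the segments. A power law $N^{-\gamma}$ occurs if and only if $0\le\gamma\le2$. Each exponent below $2$ occurs on a set of wave vectors of positive Hausdorff dimension. This includes $\gamma=0$, where the transmission does not decay. Nothing occurs between $N^{-2}$ and decay exponential in the length of the sample. We also prove that the photonic gaps have full Lebesgue measure. Up to a countable set, their complement is a Cantor set, namely the closure of the family of Sengupta and Chakrabarti.
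\end{abstract}

\section{Introduction}
A network of single-mode waveguides can stop a wave through its geometry alone. The wave equation on such a network reduces to a tight binding problem \cite{zs94}, and localization in networks has been observed \cite{z98}. When the network is a fractal, the real space renormalization group (RSRG) relates successive generations exactly. One can then ask how the transmission at a fixed frequency depends on the size of the sample.
\vskip .2in
Sengupta and Chakrabarti \cite{sc05} raised this question for a Vicsek waveguide network (VWN), following work on the electronic problem \cite{cb96}. They found a countable family of `unusual' modes, for which the hopping integrals are fixed under renormalization while the transmission falls as the inverse square of the size. Later studies of a diamond-Vicsek geometry produced countable families of localized modes and an extended mode at the band centre \cite{pc12,ppsc}. These results concern specially selected frequencies. Energy dependent exponents are known for the Fibonacci chain \cite{sk87}, and chaotic transmission at special wave numbers is known for Cantor multilayers \cite{esk09}. We know of no earlier determination of the possible decay laws, or of the measure of the gaps, for a VWN.
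\vskip .2in
The difficulty is that the renormalization map has two variables, as is usual for self-similar lattices \cite{sab}. For the discrete Laplacian on a Vicsek fractal a single cubic polynomial is enough \cite{bl03}. That cubic describes the VWN only on an invariant line, but we shall see that it controls all subexponential decay.
\vskip .2in
Let $\tau_n(k)$ be the transmission coefficient of generation $n$ at wave vector $k>0$. We measure the size by $N=5^n$ and the length by $L=3^n$. We write $\tau_n\asymp g_n$ if $\tau_n/g_n$ stays between two positive constants, which may depend on $k$. Our main result holds for all lengths of the segments. {\it Let $g_n>0$ be non-increasing, with $L^{-1}\ln g_n\to0$. Then $\tau_n(k)\asymp g_n$ for some $k$ if and only if}
\begin{equation}
\inf_{n\ge1,\;m\ge0}\ 25^{m}\,\frac{g_{n+m}}{g_n}>0. \label{crit}
\end{equation}
Thus $1$, $1/\ln N$, $N^{-1}$ and $N^{-2}\ln N$ all occur, whereas $N^{-3}$ and $e^{-\sqrt L}$ do not. The law of Ref.~\cite{sc05} is the fastest possible subexponential law. We show in addition that the decay is exponential in $L$ for almost every $k$, and that the unusual modes are dense in what remains, up to a countable set. All the arguments are analytical.

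\section{The model and the method}
The network is that of Ref.~\cite{sc05}. Its first generation has a central node and four segments of length $a_2$, each ending in a loop with two arms of length $a_1$. We call the far node of each loop a port. Generation $n+1$ consists of a central copy of generation $n$, joined at its ports to four outer copies by connectors of length $a_3$. The new ports are those opposite to the connectors. On each segment $\psi''+k^2\psi=0$. At each node $\psi$ is continuous and its outgoing derivatives add up to zero. The lengths $a_j>0$ are arbitrary, and we put
\[
\theta_j=ka_j,\quad c=\cos\theta_3,\quad s=\sin\theta_3,\quad
R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
\]
The matrix $R(\theta_j)$ carries $(\psi,\psi'/k)$ along a segment of length $a_j$.
\vskip .2in
Let $\psi_i$ be the amplitude at port $i$, and $j_i$ the outward value of $\psi'/k$ in a waveguide attached there. If none is attached, $j_i=0$. We claim that generation $n$ acts as a star,
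\begin{equation}
\psi_i=\psi_0+\alpha_nj_i\quad(i=1,\dots,4),\qquad \sum_i j_i=y_n\psi_0, \label{star}
\end{equation}
where $\psi_0$ is an auxiliary amplitude. The transfer matrix between two ports, with the other two unused, is then
\begin{equation}
P_n=\begin{pmatrix}1+\alpha_ny_n&\alpha_n(2+\alpha_ny_n)\\ y_n&1+\alpha_ny_n\end{pmatrix}. \label{P}
\end{equation}
To prove the claim, take a node of amplitude $\chi$ with $\sum j_i^0=y\chi$. Attach four equal arms with $\psi_i=A\chi+Bj_i^0$, $j_i=C\chi+Dj_i^0$ and $AD-BC=1$. If $D\neq0$, eliminating the $j_i^0$ gives a star with $\psi_0=\chi/D$ and with parameters $B/D$ and $D(4C+Dy)$. We build the first generation from $y=0$ and the arm $M_0$, and generation $n+1$ from $y=y_n$ and the arm $M_n$, where
\[
M_0=\begin{pmatrix}\cos\theta_1&\frac12\sin\theta_1\\-2\sin\theta_1&\cos\theta_1\end{pmatrix}R(\theta_2),\qquad
M_n=P_nR(\theta_3)\begin{pmatrix}1&\alpha_n\\0&1\end{pmatrix}.
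\]
Let $D_n$ be the lower right element of $M_n$. With $u_n=c-s\alpha_n$ and $b_n=s+2c\alpha_n-s\alpha_n^2$, multiplication gives, for $n\ge1$,
\begin{equation}
\begin{gathered}
D_n=u_n+y_nb_n,\qquad \alpha_{n+1}=\alpha_n+b_n/D_n,\\
y_{n+1}=D_n\,[(4u_n+D_n)y_n-4s].
\end{gathered} \label{ay}
\end{equation}
\vskip .1in
We call $k$ {\it blocked} if the recursion stops because some $D_m$ vanishes. Each $D_m$ is meromorphic in $k$ and equals $1$ at $k=0$, so the blocked values form a countable set. At such a value choose $\chi=0$, and $j^0=1,-1,0,0$ on the input arm, the two side arms and the output arm of generation $m+1$. The resulting wave has $\psi\ne0$, $j=0$ at the input port and $\psi=j=0$ at the output port. It extends by zero to every larger generation. All generations $n>m$ therefore reflect totally, with reflection amplitude $+1$.
\vskip .2in
For $s\ne0$ we have $sb_n=1-u_n^2$, and the lengths can be removed from the recursion. Dropping the index, define
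\begin{equation}
v=-y/s,\qquad w=D+u=2u+v(u^2-1),\qquad p=w+2u. \label{vw}
\end{equation}
With a prime for the next generation, Eq.~(\ref{ay}) gives
\begin{align}
u'&=u+\frac{u^2-1}{D}=\frac{w^2-1}{D}-w, & u'\mp1&=\frac{(u\mp1)(w\pm1)}{D},\label{ru}\\
v'&=D\,[4+v(w+3u)],\label{rv}\\
w'&=(w^2-1)(p-2/D)-2w, & p'&=(w^2-1)p-4w.\label{rw}
\end{align}
The last line follows from the first two and the identity $(u^2-1)[4+v(w+3u)]=Dp-4$. The map commutes with the simultaneous change of sign of $u$, $v$ and $w$.
\vskip .2in
Near $u=1$, $v=\infty$ the map is governed by the polynomials
\begin{equation}
f(w)=2+(w-2)(w+1)(w+3),\qquad h(w)=(w-1)(w+3), \label{fh}
\end{equation}
which are the limits of $w'$ and $v'/v$ there. In the variable $2-w$, $f$ is the cubic of Ref.~\cite{bl03}. Every bounded real orbit of $f$ lies in
\begin{equation}
J=[-2-\sqrt2,-3]\cup[-1,0]\cup[3/2,2]. \label{J}
\end{equation}
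Indeed $f(w)-w=(w-2)(w^2+4w+2)$, so points outside $[-2-\sqrt2,2]$ run off to infinity. Moreover $f>2$ on $(-3,-1)$, and by convexity $f\le-29/8<-2-\sqrt2$ on $[0,3/2]$.
\vskip .2in
We shall also need complex $k$. The scattering matrix of a finite network with leads is uniquely defined, unitary and analytic at every real $k\neq0$ \cite{ks99,bbs12}. For ${\rm Im}\,k>0$ each node scatters by a constant unitary matrix and each segment attenuates, so the scattering matrix is an analytic contraction. In its expansion over paths, the paths of $m$ segments together contribute a matrix of norm at most
\begin{equation}
\exp(-m\,a_{\min}\,{\rm Im}\,k),\qquad a_{\min}=\min_j a_j. \label{paths}
\end{equation}
Let $r_n$ and $t_n$ be the reflection and transmission amplitudes of generation $n$ with leads at two opposite ports. Applying Eq.~(\ref{star}) to the wave that is odd under exchange of the leads gives
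\begin{equation}
r_n-t_n=\frac{\alpha_n-i}{\alpha_n+i}. \label{odd}
\end{equation}
Hence ${\rm Im}\,\alpha_n\ge0$ for ${\rm Im}\,k>0$. On the real axis $\alpha_n$ therefore increases between its poles, which is Foster's reactance theorem. Eq.~(\ref{odd}) also shows that if $k$ is blocked at stage $m$, every $\alpha_n$ with $n>m$ has a pole at $k$.

\section{Unusual modes and their neighbourhood}
Suppose that $s\ne0$, that $D_0,\dots,D_{m-1}\neq0$, and that $u_m=\pm1$, with $m$ as small as possible. Then $b_m=0$, so a wave can live between two neighbouring clusters and vanish at both their centres. This is the pattern selected in Ref.~\cite{sc05}. For example, with equal lengths $a$, the equation $u_1=-1$ gives $\cos ka=(1\pm\sqrt{17})/6$, in agreement with the two wave vectors quoted there.
\vskip .2in
By symmetry we take $u_m=1$. Then for all $n\ge m$,
\begin{equation}
u_n=D_n=1,\qquad w_n=2,\qquad v_n+1=5^{n-m}(v_m+1). \label{fix}
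\end{equation}
We call $k$ an {\it unusual mode} if $v_m\ne-1$ (or $v_m\neq1$ when $u_m=-1$). This is automatic for $m\ge2$. In that case Eq.~(\ref{ru}) forces $w_{m-1}=-1$, and Eq.~(\ref{rv}) gives $v_m+1=2(u^2+u+1)/(u-1)\ne0$ with $u=u_{m-1}$.
\vskip .2in
Unusual modes exist for all lengths. As $k$ grows from zero, $\alpha_1$ increases from $0$, while $\cot(\theta_3/2)$ decreases from $\infty$ to $0$. They meet at some $k_1<\pi/a_3$, before the first zero of $D_0$. On $(0,k_1)$ we have $-1<u_1<1$, and $w_1$ passes continuously from $2$ to $-2$. At a point where $w_1=1$ we get $D_1\ne0$ and $u_2=-1$.
\vskip .2in
We now follow whole intervals of $k$ under the map. Put
\[
I_1=[1.9,2.1],\quad I_2=[1.5,1.8],\quad I_3=[-3.05,-3.01],\quad I_4=[-1.1,-0.9].
\]
Substitution of the end points gives
\begin{align*}
f(I_1)&=[0.579,3.581], & f(I_2)&=[-3.625,-0.688],\\
f(I_3)&\supset[1.49,1.89], & f(I_4)&=[1.391,2.589].
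\end{align*}
Write $I\to I'$ if $I'$ lies in the interior of $f(I)$. Then
\begin{equation}
I_1\to I_1,\ I_2;\qquad I_2\to I_3,\ I_4;\qquad I_3\to I_2;\qquad I_4\to I_1. \label{graph}
\end{equation}
On the union $W$ of the four intervals,
\[
5<|df/dw|<17,\qquad 0.04<|h|<5.7,\qquad |d\ln|h|/dw|<101.
\]
Also $|h|\le3.84$ on $I_2$ and $|h|\le0.2025$ on $I_3$.
\vskip .2in
Let $w\in W$ and $u>0$, and let $\ell=\ln|v|$ be large. Eq.~(\ref{vw}) gives $u=(1+w/v+1/v^2)^{1/2}-1/v$. Thus $u'$, $w'$ and $v'/v$ are analytic in $(w,1/v)$ near $W\times\{0\}$, and
\begin{equation}
\begin{gathered}
u'=1+O(e^{-\ell}),\qquad w'=f(w)+O(e^{-\ell}),\\
\ell'=\ell+\ln|h(w)|+O(e^{-\ell}).
\end{gathered}\label{skew}
\end{equation}
The first derivatives of the errors with respect to $w$ and $\ell$ obey the same bounds.
\vskip .2in
We use the invariant cone method of hyperbolic dynamics \cite{mos}. Fix a large absolute constant $\ell_*$. An {\it arc} of generation $n$ over $I\subset W$ is a closed interval of $k$ on which $s,D_0,\dots,D_{n-1}$ do not vanish, $k\mapsto w_n$ is a diffeomorphism onto $I$, and
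\[
u_n>0,\qquad \ell_n\ge\ell_*,\qquad |d\ell_n/dw_n|\le100.
\]
If $\ell_*$ is large enough, Eq.~(\ref{skew}) shows that on every arc
\begin{equation}
4<\left|\frac{dw_{n+1}}{dw_n}\right|<18,\qquad
\left|\frac{d\ell_{n+1}}{dw_{n+1}}\right|\le\frac{100+101+1}{4}<100. \label{cone}
\end{equation}
Consequently, for each arrow $I\to I'$ in (\ref{graph}), an arc over $I$ contains an arc of the next generation over $I'$, provided that $\ell_{n+1}\ge\ell_*$ on it.
\vskip .2in
Every neighbourhood of an unusual mode $k_0$ contains an arc over $I_1$. To see this, denote $d/dk$ at $k_0$ by a dot. We have $u_m-1=-s[\alpha_m+\tan(\theta_3/2)]$, and the bracket has positive derivative, so $\dot u_m\neq0$. (For $u_m=-1$ use $u_m+1=-s[\alpha_m-\cot(\theta_3/2)]$.) Eqs.~(\ref{vw})--(\ref{rv}) and (\ref{fix}) give
\[
\dot u_{n+1}=3\dot u_n,\qquad \dot w_n=2(1+v_n)\dot u_n,\qquad
\dot v_{n+1}=5\dot v_n+(6+o(1))v_n\dot w_n .
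\]
In particular $\dot w_{n+1}=15\dot w_n\ne0$. The slope $\sigma_n=\dot\ell_n/\dot w_n$ obeys
\[
\sigma_{n+1}=\left(\tfrac1{15}+o(1)\right)\sigma_n+\tfrac{2}{25}+o(1),
\]
so it tends to $3/35$. For large $n$, a small interval around $k_0$ is therefore an arc over some $[2-\eta,2+\eta]$. By (\ref{cone}), each further step allows us to replace $\eta$ by $\min(4\eta,0.1)$, and $\ell$ increases because $h>4$ on $I_1$. After finitely many steps we have an arc over $I_1$.

\section{Transmission coefficient}
\subsection{Formulation}
If $k$ is not blocked, matching plane waves across the real unimodular matrix $P_n$ gives the usual formula
\begin{equation}
\tau_n=|t_n|^2=\frac{4}{2+\|P_n\|^2}, \label{tau}
\end{equation}
where $\|P\|^2$ is the sum of the squares of the elements. For $s\ne0$,
\begin{gather*}
P_{11}=P_{22}=(1+uv)-cv,\qquad P_{21}=-sv,\\
sP_{12}=2c(1+uv)-(1+c^2)v-w .
\end{gather*}
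These relations between the elements of $P$ and $(v,\,1+uv,\,w)$ are linear and invertible. Since $(1+uv)^2=1+v^2+vw$ and $\|P\|^2\ge2$, we obtain
\begin{equation}
\tau_n\asymp Q_n^{-2},\qquad Q_n=1+|v_n|+|w_n|, \label{Q}
\end{equation}
with constants that depend only on $\theta_3$.
\vskip .2in
On the orbit (\ref{fix}), Eq.~(\ref{tau}) reads
\[
\tau_n^{-1}=1+25^{n-m}(v_m+1)^2\tan^2(\theta_3/2).
\]
This is the $N^{-2}$ law of Ref.~\cite{sc05}. The cases left out of our definition of an unusual mode, $u_1=-v_1=\pm1$, are perfectly transparent in every generation.

\subsection{Results}
{\bf (a)} We first construct every law allowed by (\ref{crit}). Let $g_n>0$ be non-increasing and satisfy that condition. The sequence $\max_{m\le n}25^{m-n}g_m$ is comparable to $g_n$, and its successive ratios lie in $[1/25,1]$. We may therefore assume that $1/25\le g_{n+1}/g_n\le1$.
\vskip .2in
An arc over $I_1$ has exactly one point $k_*$ with $w_n=2$. Since $w-2=(u-1)[2+v(u+1)]$, we have $u_n(k_*)=1$. Define the {\it level} of the arc by $\lambda=\ln|v_n(k_*)+1|$. The slope condition gives $|\ell_n-\lambda|\le11$ on the whole arc. We have two ways of passing to a smaller arc over $I_1$.

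A {\it wait} is the single step $I_1\to I_1$. It keeps the point $k_*$, so by Eq.~(\ref{fix}) it raises the level by exactly $\ln5$.

A {\it detour} follows the route
\[
I_1\to I_2\ (\to I_3\to I_2)^q\to I_4\to I_1,\qquad q=150\ \mbox{or}\ 151.
\]
Each of the $q$ circuits multiplies $|v|$ by less than $0.8$, because $3.84\times0.2025<0.78$ and $\ell_*$ is large. Each of the other three steps multiplies it by less than $6$. The change in level is thus at most $22+3\ln6+150\ln0.8$, which is negative. All changes of $\ell$ during a detour are bounded by an absolute constant.
\vskip .2in
Start from an arc over $I_1$ near a given unusual mode, with generation $n_0$ and level $\lambda_0$. By waiting first, we can make $\lambda_0$ as large as we like. Define the target
\[
z_n=\lambda_0+\tfrac12\ln(g_{n_0}/g_n),\qquad\mbox{so that}\quad 0\le z_{n+1}-z_n\le\ln5 .
\]
At each arc over $I_1$, make a detour if $\lambda>z_n$ and wait otherwise. A wait raises $\lambda-z_n$ by an amount between $0$ and $\ln5$, and a detour lowers it by a bounded amount. Hence $|\ell_n-z_n|\le H$ on all the arcs, including those inside detours, with an absolute constant $H$. If $\lambda_0>\ell_*+H$, the requirement $\ell_n\ge\ell_*$ holds at each step, and the construction never stops. The nested closed arcs have a common point $k$. At this point $w_n$ is bounded, and Eq.~(\ref{Q}) gives $\tau_n\asymp e^{-2z_n}\asymp g_n$.
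\vskip .2in
Now take $g_n=N^{-\gamma}$ with $0\le\gamma<2$. Each wait raises $\lambda-z_n$ by $(1-\gamma/2)\ln5$. Successive detours therefore begin at most $\nu$ generations apart, where $\nu$ depends only on $\gamma$. The free choice of $q$ at each detour assigns a wave vector to every binary sequence.

Suppose that two sequences first differ at place $j$. The two wave vectors then lie in a common arc over $I_2$, of generation $n\le n_0+(j+1)\nu$. One has $w_{n+1}\in I_3$ and the other $w_{n+1}\in I_4$. By (\ref{cone}) their distance is at least a constant times $18^{-j\nu}$. The map that sends the wave vector to the number with those binary digits is therefore H\"older continuous with exponent $\ln2/(\nu\ln18)$. Its image is $[0,1]$, so this exponent is a lower bound for the Hausdorff dimension of its domain. We have proved the following.
\vskip .1in
{\it Every non-increasing law satisfying (\ref{crit}) is realized in every neighbourhood of every unusual mode. For each $0\le\gamma<2$, the wave vectors in that neighbourhood with $\tau_n\asymp N^{-\gamma}$ form a set of positive Hausdorff dimension. In particular, $\inf_n\tau_n(k)>0$ for uncountably many $k$.}
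\vskip .2in
{\bf (b)} We next show that there is no other subexponential law. Consider the region
\[
{\cal E}=\{(u,w):\ |w|>4(1+|u|)\}.
\]
In it $|D|>\frac34|w|+1$ and $\frac12|w|+2<|p|<\frac32|w|-2$. Eqs.~(\ref{ru}) and (\ref{rw}) then give $1+|u'|\le\frac43(1+|u|)$ and
\begin{equation}
\tfrac12|w|^3\le|w'|\le2|w|^3. \label{cube}
\end{equation}
Thus ${\cal E}$ is invariant, and $(1+|u|)/|w|$ falls by a factor of at least $6$ at each step. By (\ref{cube}), $3^{-n}\ln|w_n|$ has a finite positive limit.

For $s\ne0$ we have $u^2\neq1$ in ${\cal E}$, since otherwise $w=2u$. Each step multiplies $u^2-1$ by $(w^2-1)/(w-u)^2$, and the product of these factors converges to a nonzero limit. Eq.~(\ref{vw}) then gives $Q_n\asymp|w_n|$, so that
\begin{equation}
\tau_n=\exp[-(\kappa+o(1))L],\qquad 0<\kappa(k)<\infty. \label{exp}
\end{equation}
Let ${\cal G}$ be the set of unblocked $k>0$ with $s\ne0$ whose orbit enters ${\cal E}$. It is open, because ${\cal E}$ is open and invariant and $D\ne0$ there. We call it the set of photonic gaps.
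\vskip .2in
Suppose now that $s\ne0$, that $k$ is not blocked, that $\tau_n\to0$, and that (\ref{exp}) fails. Then $Q_n\to\infty$ and the orbit avoids ${\cal E}$. If $|u|\ge2$, Eq.~(\ref{vw}) gives $|v|\le(|w|+4)/3$. After discarding finitely many $n$, we therefore have
\begin{equation}
|u_n|\ge2\ \Longrightarrow\ |w_n|\ge100. \label{imp}
\end{equation}
We claim that $|w_n|\ge100$ is impossible for the remaining $n$.

Assume first that $|w_n|\ge100$ and $|p_n|\ge1$ for some $n$. Eq.~(\ref{rw}) gives $|p_{n+1}|\ge104$, and then (\ref{imp}) gives $|w_{n+1}|\ge100$. By induction both bounds hold at all later steps. If $|D|\ge1$ at one of these steps, then $1+|u'|\le w^2+|w|$ and $|w'|\ge102(w^2-1)-2|w|$, so the orbit enters ${\cal E}$. Hence $|D|<1$ at all of them. Since $p=3w-2D$, the ratio $p/w$ stays between $2.98$ and $3.02$, and the recursion for $p$ yields (\ref{cube}). Also $|u|=|w-D|\ge2$, so $Q_n\asymp|w_n|$. This gives (\ref{exp}), a contradiction.

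It follows that $|p_n|<1$ whenever $|w_n|\ge100$. At such a step $D=(3w-p)/2$, and Eq.~(\ref{ru}) gives $0.33|w|\le|u'|\le0.34|w|$. By (\ref{imp}) we have $|w'|\ge100$. Therefore $|p'|<1$, and $|w'|\le2|u'|+1\le0.69|w|$. The argument repeats indefinitely, so $|w_n|$ decreases geometrically while staying at least $100$. This contradiction proves the claim.
\vskip .2in
We now know that $|w_n|<100$ and $|u_n|<2$. Hence $\delta_n=1/|v_n|\to0$ and $u_n^2-1=O(\delta_n)$. Eq.~(\ref{rv}) gives $\delta_n/|D_n|=O(\delta_{n+1})$, so $u_{n+1}-u_n=(u_n^2-1)/D_n\to0$. Thus $u_n$ tends to $1$ or to $-1$, and by symmetry we may take $u_n=1+O(\delta_n)$. Eq.~(\ref{rv}) and the recursion for $p$ become
\begin{equation}
v_{n+1}=h(w_n)v_n+O(1),\qquad w_{n+1}=f(w_n)+O(\delta_n+\delta_{n+1}). \label{asym}
\end{equation}
The limit points of $w_n$ form a bounded set which $f$ maps into itself, so they lie in $J$. In particular $w_n\ge-4$ for large $n$.

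If $n$ is large and $w_n>2$, then $h(w_n)>5$ and so $\delta_{n+1}\le\delta_n$. In that case $w_{n+1}-2\ge15(w_n-2)-K\delta_n$ for a constant $K$. If we had $w_n-2>K\delta_n$, it would follow that $w_{n+1}-2>14(w_n-2)>K\delta_{n+1}$, and by induction $w_n$ would be unbounded. Hence $-4\le w_n\le2+K\delta_n$. Since $|h|\le5$ on $[-4,2]$, Eq.~(\ref{asym}) gives $|v_{n+1}|\le5|v_n|+O(1)$. By iteration $Q_{n+m}\le K'5^mQ_n$, with $K'$ independent of $n$ and $m$. So the sequence $\tau_n$ satisfies (\ref{crit}).
\vskip .2in
It remains to treat unblocked $k$ with $s=0$. The sign of $R(\theta_3)$ does not affect $\alpha_n$ or $y_n$, so we take $c=1$. With $w=2+2\alpha y$, Eq.~(\ref{ay}) becomes exactly
\[
w'=f(w),\qquad y'=h(w)y,\qquad \alpha'=\frac{w+1}{w-1}\,\alpha .
\]
If $w_n$ is unbounded, then (\ref{cube}) holds eventually, $\alpha_n$ has a finite nonzero limit, and $\|P_n\|\asymp|w_n|$. This gives (\ref{exp}). Otherwise $w_n\in J$. There $|w+2|\ge1$, so $\|P_n\|\asymp1+|\alpha_n|+|y_n|$ by Eq.~(\ref{P}). The multipliers of $y$ and $\alpha$ have modulus at most $5$ on $J$, and $\tau_n$ again satisfies (\ref{crit}). We have proved the following.
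\vskip .1in
{\it If $\tau_n(k)\to0$, then either $\tau_n=0$ for all large $n$, or the exponential law (\ref{exp}) holds, or $\tau_n$ satisfies (\ref{crit}). In the last case $\tau_n\ge{\rm const}\cdot N^{-2}$.}
\vskip .1in
A non-increasing $g_n$ that does not tend to zero satisfies (\ref{crit}) trivially. Parts (a) and (b) therefore establish the criterion stated in the Introduction.
\vskip .2in
{\bf (c)} We finally determine how large the gaps are. The idea is that transmission on a set of positive measure would force the network to be reflectionless far from the input, which a branching node does not allow. This principle is due to Breimesser and Pearson \cite{bp00} and to Remling \cite{rem11}, and has been applied to radial trees \cite{bf,ess}. A VWN is not a radial tree, so we give a direct proof with reflection amplitudes, in the spirit of Khrushchev \cite{khr01}.

We use two standard facts on bounded analytic functions in the upper half plane \cite{gar}. Such a function has boundary values almost everywhere, and these are nonzero almost everywhere unless the function vanishes identically. Also, if a uniformly bounded sequence converges pointwise, its boundary values converge weakly in ${\cal H}=L^2(\mathbb R,dk/(1+k^2))$ to those of the limit.
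\vskip .2in
Every generation larger than $n$ begins, at its input port, with a copy of generation $n$. By (\ref{paths}), $r_n$ therefore converges for ${\rm Im}\,k>0$ to an analytic function $r$ with $|r|\le1$. Three waveguides meet at the input port, so $r\to-1/3$ as $k\to i\infty$. We show that
\begin{equation}
|r(k)|=1\quad\mbox{for almost every real }k. \label{inner}
\end{equation}
Fix a complex $\zeta$ with $|\zeta|<1$. At the input, insert an auxiliary mirror with the constant unitary scattering matrix
\[
\begin{pmatrix}-\zeta&\sqrt{1-|\zeta|^2}\\ \sqrt{1-|\zeta|^2}&\bar\zeta\end{pmatrix}.
\]
It changes $r$ into $r_\zeta=(r-\zeta)/(1-\bar\zeta r)$. The mirror and the port together act as one node with a constant unitary matrix, so (\ref{paths}) still applies.

Cut the network just before the central node of the initial copy of generation $n$. The part on the input side is finite and has two leads. Let $S$ be its scattering matrix, and $\beta_n=S_{22}$ its reflection amplitude at the cut. Let $\phi_n$ be the reflection amplitude of the other part, in the limit where the whole network becomes infinite. This limit exists by (\ref{paths}). Summing the multiple reflections at the cut gives
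\[
(1-\beta_n\phi_n)\,r_\zeta=S_{11}-\phi_n\det S .
\]
This identity holds for ${\rm Im}\,k>0$, and hence for the boundary values. On the real axis $S$ is unitary, so $|\det S|=1$ and $S_{11}=\bar\beta_n\det S$. Therefore
\begin{equation}
|\bar\beta_n-\phi_n|\le2|r_\zeta|\quad\mbox{almost everywhere}. \label{refl}
\end{equation}

Now let $n\to\infty$. Seen from the central node, each arm of generation $n$ is the initial part of an arm of generation $n+1$. By (\ref{paths}), $\beta_n$ converges in the upper half plane to the reflection amplitude $\beta$ of one infinite arm, which does not depend on $\zeta$. Likewise $\phi_n$ converges to the reflection amplitude of a node carrying three such arms,
\[
\phi=-\frac12+\frac{3\beta/4}{1-\beta/2}=\frac{2\beta-1}{2-\beta}.
\]
The bound (\ref{refl}) defines a closed convex subset of ${\cal H}$, so it survives the weak limit. Thus $|\bar\beta-\phi|\le2|r_\zeta|$ almost everywhere.

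Let $\zeta$ run through a countable dense subset of the unit disc. Wherever $|r|<1$ the infimum of $|r_\zeta|$ is zero, so $\bar\beta=\phi$ at almost every such point. This equation reads $1-|\beta|^2=4i\,{\rm Im}\,\beta$, and it forces $\beta^2=1$. But the arm begins with a plain segment, so $\beta\to0$ as $k\to i\infty$. The bounded analytic function $1-\beta^2$ is therefore nonzero almost everywhere. This proves (\ref{inner}).
\vskip .2in
Since $|r_n|\le1=|r|$ almost everywhere, the weak convergence of $r_n$ to $r$ in ${\cal H}$ is strong. Along a subsequence $r_n\to r$ almost everywhere, and then $\tau_n=1-|r_n|^2\to0$. By Eq.~(\ref{odd}), along the same subsequence
\[
u_n\to u_\infty=c-is\,\frac{1+r}{1-r}.
\]
For $s\ne0$ this limit is finite and different from $\pm1$ unless $(1-r)(1-r^2e^{2ika_3})=0$. The last expression is bounded and analytic and tends to $4/3$ as $k\to i\infty$, so it is nonzero almost everywhere. For almost every $k$ we thus have $Q_n\to\infty$ along the subsequence, with $u_n$ bounded and away from $\pm1$. Eq.~(\ref{vw}) gives $|w_n|\to\infty$, so the orbit enters ${\cal E}$. Hence ${\cal G}$ has full measure.
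\vskip .2in
To locate the complement of ${\cal G}$, let $I$ be an open interval containing no unusual mode. After removing a discrete set and passing to a subinterval, we may assume that $s\ne0$ and $u_1\ne\pm1$ on $I$. Put
\[
F_n=-\frac{1}{\alpha_n+\tan(\theta_3/2)},\qquad\mbox{so that}\quad u_n=1+s/F_n .
\]
At a pole of $F_n$ in $I$ we would have $u_n=1$ with $\alpha_n$ finite. By the last remark of Section 2, none of $D_0,\dots,D_{n-1}$ could vanish, and the point would be an unusual mode. So $F_n$ is real and analytic on $I$. It also has non-negative imaginary part in the upper half plane, and hence a Nevanlinna representation
\[
F_n(k)=e_n+\int\frac{1+xk}{x-k}\,d\mu_n(x).
\]
Here $e_n$ is real and $\mu_n$ is a positive measure on $(\mathbb R\cup\{\infty\})\setminus I$.

The sequence $F_n$ converges in the upper half plane, because $r_n-t_n\to r$ there. Its values at $k=i$ bound $e_n$ and the mass of $\mu_n$. Thus the $F_n$ are locally uniformly bounded on $(\mathbb C\setminus\mathbb R)\cup I$, and by Vitali's theorem they converge there to an analytic function $F$. In the upper half plane $|r|<1$, so $u_\infty$ is finite and differs from $-1$. Hence $F(2F+s)$ does not vanish identically, and its zeros in $I$ are isolated. At every other unblocked point of $I$, $u_n$ has a finite limit different from $\pm1$. Then $|D_n|=|u_n^2-1|/|u_{n+1}-u_n|\to\infty$, and the point belongs to ${\cal G}$.

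Let $\Sigma$ be the closure of the set of unusual modes in $(0,\infty)$. We have shown that only countably many points lie outside ${\cal G}\cup\Sigma$. The open set ${\cal G}$ contains no unusual mode, so it does not meet $\Sigma$. By (a), $\Sigma$ then has positive Hausdorff dimension near each of its points, and in particular has no isolated point. We have proved the following.
\vskip .1in
{\it The photonic gaps form an open set of full Lebesgue measure, on which the exponential law (\ref{exp}) holds. Their complement is the union of $\Sigma$ and a countable set. The set $\Sigma$ is nonempty, closed, perfect and of measure zero. Every open interval that meets $\Sigma$ contains wave vectors realizing all the laws of part (a).}

\section{Conclusion}
The inverse square law of a Vicsek waveguide network is the end point of a continuum of laws. Every monotone law allowed by (\ref{crit}) occurs arbitrarily close to each unusual mode, including transmission that stays bounded away from zero at all sizes. No other monotone subexponential law occurs at any frequency. Up to a countable set, the frequencies concerned lie in a Cantor set of measure zero, and almost every frequency lies in a photonic gap. These statements hold for all segment lengths in a lossless network. We have not determined the exact Hausdorff dimension belonging to each exponent, nor optimized the constants in $\tau_n\asymp g_n$, which can be very small in our construction.

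\end{document}
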